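# Which shifts of finite type are Krieger covers?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansen divided the Krieger cover of a sofic shift into layers and determined the possible orderings of its components when the shift is irreducible. We determine the range of the Krieger cover itself, up to conjugacy and up to flow equivalence. A shift of finite type is conjugate to the Krieger cover of an irreducible sofic shift exactly when it has one sink component and all other components have smaller entropy. For shifts of almost finite type there is exactly one further obstruction, a splitting of the ordered dimension group. We also prove a converse to Johansen's layer theorem, and we identify up to isomorphism the C\*-algebras of infinite irreducible sofic shifts.

## 1. Introduction

Graphs are finite and directed, and are identified with their adjacency matrices. A graph $M$ has vertex set $V_M$, edge shift $Z_M$ and spectral radius $\lambda_M$ (zero if $M$ is empty). An edge $e$ runs from $i(e)$ to $t(e)$. A graph is *essential* if every vertex emits and receives an edge. A *component* is a maximal irreducible subgraph containing an edge, and a *sink* is a component that no edge leaves. For essential graphs, conjugacy and flow equivalence preserve components, the relation "leads to" between them, and hence sinks. Our general reference is [LM].

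For a left-infinite ray $x^-$ of a sofic shift $X$, let $F(x^-)=\{x^+:x^-x^+\in X\}$. The *Krieger cover* $\mathbb K(X)$ has these sets as vertices. It has one edge labelled $a$ from $F(x^-)$ to $F(x^-a)$ whenever $x^-a$ is a ray of $X$. We use the same name for its edge shift. This is the right Krieger cover; reversing time gives the left cover used in [Jo].

If $X$ is irreducible, $\mathbb K(X)$ has a unique sink, the *Fischer cover* [Kr2]. Such an $X$ has *almost finite type* (AFT) if its Fischer cover is left-closing. The *layer* of a vertex of $\mathbb K(X)$ is the least number of vertices of the Fischer cover whose union it is.

### Previous results

The conjugacy class of the Krieger cover is a conjugacy invariant of $X$ [Kr2]. For irreducible $X$, its flow equivalence class is a flow invariant [BCE]. Bates, Eilers and Pask [BEP] introduced the coarser invariant given by the ordered set of components, and proved that strictly sofic AFT shifts have reducible Krieger covers. Johansen [Jo] proved the following.

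* Layers do not increase along edges (Proposition 4.4 and Theorem 4.6).
* Every finite ordered set with a unique sink is the set of components of the Krieger cover of an AFT shift (Proposition 5.1).
* The corresponding finite ideal lattices, those with a unique maximal ideal, occur for the C\*-algebras of AFT shifts (Proposition 6.1).

In his examples each non-sink component is a single vertex with one or two loops. Thomsen [Th1, Th2] has recently constructed further canonical covers and characterized $\mathbb K(X)$ among the labelled presentations of a given $X$. To my knowledge, Johansen's are still the best realization results for the underlying shifts of finite type.

### New results

Every shift of finite type is conjugate to its own Krieger cover, so the realization problem needs a recurrence assumption on $X$.

**Theorem A.** *Let $M$ be essential. Then $Z_M$ is conjugate to the Krieger cover of a sofic shift with dense periodic points if and only if*
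$$\lambda_D<\lambda_C\quad\text{whenever a non-sink component }D\text{ leads to a sink }C.\tag{E}$$
*It is conjugate to the Krieger cover of an irreducible sofic shift if and only if (E) holds and $M$ has exactly one sink.*

Necessity is standard, and the new part is sufficiency. In particular, there is no condition on periods, on periodic points, or on the orbits joining the components.

Write
$$\langle A,B,C\rangle=\begin{pmatrix}A&B\\0&C\end{pmatrix}.$$
Let $\Delta_M$ be the ordered dimension group of $M$, with its automorphism $\delta$, and let $\mathrm{BF}(M)=\operatorname{coker}(I-M)$.

**Theorem B.** *Let $M=\langle A,B,C\rangle$ be essential with unique sink $C$, and suppose $\lambda_A<\lambda_C$. The following are equivalent.*

1. *$Z_M$ is conjugate to the Krieger cover of an AFT shift.*
2. *There is a positive retraction $\Delta_M\to\Delta_C$ commuting with $\delta$.*
3. *$BC^n=YC-AY$ for some $n\ge0$ and some nonnegative integer matrix $Y$.*

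*If $C$ is primitive, the words "positive" and "nonnegative" can be omitted.*

**Theorem C.** *Let $M$ be essential and reducible.*

1. *$Z_M$ is flow equivalent to the Krieger cover of an irreducible sofic shift if and only if $M$ has exactly one sink $C$, and $C$ is not a cycle.*
2. *In that case write $M=\langle A,B,C\rangle$. The sofic shift can be chosen AFT if and only if $\mathrm{BF}(M)\cong\mathrm{BF}(A)\oplus\mathrm{BF}(C)$.*
3. *Assign an integer $\ell(D)\ge2$ to each non-sink component, with $\ell(D)\ge\ell(D')$ whenever $D$ leads to $D'$. In both (1) and (2), one can arrange that the component corresponding to each $D$ lies in layer $\ell(D)$.*

Thus Johansen's monotonicity is the only restriction on the layers of the non-sink components, even when the flow class of the whole cover is prescribed.

Let $\mathcal O_{X^+}$ be the universal C\*-algebra of the one-sided shift of $X$, as in [Jo, §6]. By a Cuntz–Krieger algebra we mean the C\*-algebra of an essential graph.

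**Theorem D.** *A C\*-algebra is isomorphic to $\mathcal O_{X^+}$ for an infinite irreducible sofic shift $X$ if and only if it is a Cuntz–Krieger algebra with exactly one maximal ideal.*

**Example.** The graphs $M_b=\left(\begin{smallmatrix}1&b\\0&3\end{smallmatrix}\right)$, $b\ge1$, have the same ordered set of components. Each is conjugate to the Krieger cover of an irreducible sofic shift. That shift can be chosen AFT exactly when $b$ is even. For odd $b$ we have $\mathrm{BF}(M_b)=\mathbb Z\not\cong\mathbb Z\oplus\mathbb Z/2$, so $M_b$ is not even flow equivalent to the Krieger cover of an AFT shift.

The method is to embed several copies of $A$ in the sink $C$ and label them alike. This extends Johansen's use of equally labelled loops. It gives a Krieger cover with the correct diagonal blocks. We then correct the off-diagonal block by identifying some of the paths that leave the copies.

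## 2. Necessary conditions

**Proposition 2.1.** *If $X$ is sofic with dense periodic points, then $\mathbb K(X)$ satisfies (E). If $X$ is irreducible, $\mathbb K(X)$ has one sink.*

*Proof.* In any presentation, each periodic point is presented by a component. Hence $X=X_1\cup\dots\cup X_r$, where the $X_d$ are irreducible sofic shifts and none contains another. If $X$ is irreducible, take $r=1$. By irreducibility, $X_d$ has an intrinsically synchronizing word $w_d$ that occurs in no other $X_{d'}$. Then $F_d=F(x^-w_d)$ does not depend on $x^-$.

Every left ray of $X_d$ can be continued to end in $w_d$. So every vertex leads to some $F_d$, and every vertex reachable from $F_d$ leads back to $F_d$. The sinks are therefore the components $C_d$ containing the $F_d$, and $C_d$ presents $X_d$.

Let $D$ be a non-sink component leading to $C_d$. Any path in $D$ can be continued to read $w_d$, so its label is a word of $X_d$. No path in $D$ has label $w_d$, since such a path ends at $F_d$. Thus $D$ presents a proper subshift of $X_d$, which has smaller entropy [LM, Corollary 4.4.9]. Right-resolving labellings preserve entropy, so $\lambda_D<\lambda_{C_d}$. ∎

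**Proposition 2.2.** *If $X$ is AFT and $\mathbb K(X)=\langle A,B,C\rangle$, where $C$ is the Fischer cover, then condition (3) of Theorem B holds.*

*Proof.* Choose $n$ such that two paths in $C$ of length greater than $n$, with the same label and terminal vertex, have the same last edge. Let $D(x^-)$ be the set of terminal vertices of left-infinite paths in $C$ labelled $x^-$. Let $d(x^-)$ be its indicator row vector. A left-infinite path is determined by its label and terminal vertex, so
$$d(x^-)C=\sum_a d(x^-a).\tag{2.1}$$

Suppose $F(x^-)=F(y^-)$, $|w|=n$ and $u\in D(x^-w)$. Continue from $u$ along a path whose label $w'$ ends in a synchronizing word. Then $y^-ww'$ is also the label of a path in $C$. The final segments labelled $ww'$ of the two paths have the same terminal vertex. Hence they are at the same vertex after $n$ steps, and $u\in D(y^-w)$. By symmetry, $D(x^-w)=D(y^-w)$.

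It follows that $d(x^-)C^n=\sum_{|w|=n}d(x^-w)$ depends only on $F(x^-)$. Let $U$ be the matrix with these rows. By (2.1), $UC=\langle A,B,C\rangle U$.

Each $u\in V_C$ equals $F(x^-)$ for a ray containing a synchronizing word, and then $D(x^-)=\{u\}$. So $U=\binom{Y}{C^n}$ with $Y\ge0$. The upper block of the equation reads $YC=AY+BC^n$. ∎

Recall that $\Delta_M$ consists of classes $[x,m]=[xM,m+1]$ of integer row vectors. Positive classes are those with a nonnegative representative, and $\delta[x,m]=[xM,m]$. This structure is a conjugacy invariant [LM, §7.5].

**Lemma 2.3.** *Conditions (2) and (3) of Theorem B are equivalent and invariant under conjugacy. If $C$ is primitive, their positivity requirements can be omitted.*

*Proof.* The vectors supported on $V_C$ give an order ideal $\Delta_C\subseteq\Delta_M$. Every vertex leads to every vertex of $C$. Hence $\Delta_C$ is the smallest nonzero order ideal invariant under $\delta^{\pm1}$, and (2) is a conjugacy invariant.

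Given (3), put $U=\binom{Y}{C^n}$. Then $MU=UC$, and $[x,m]\mapsto[xU,m+n]$ is the required retraction.

Conversely, let $\rho$ be such a retraction. Write $\rho[e_v,0]=[y_v,n]$ for $v\in V_A$, with $y_v\ge0$ and a common $n$, and let $Y$ have rows $y_v$. The identity $\rho\delta=\delta\rho$ gives $(YC-AY-BC^n)C^m=0$ for some $m$. Now replace $(Y,n)$ by $(YC^m,n+m)$. Both arguments also work without positivity.

Finally, let $C$ be primitive and let $Y$ be any integer solution. Then
$$YC^m=A^mY+\sum_{j<m}A^jBC^{n+m-1-j}.$$
Every vertex leads to $C$, so for large $m$ all entries of the sum exceed a fixed positive multiple of $\lambda_C^m$. Since $A^mY=o(\lambda_C^m)$, the solution $YC^m$, with exponent $n+m$, is eventually nonnegative. ∎

## 3. Changing the off-diagonal block

A conjugacy between the edge shifts of $\langle A,B,C\rangle$ and $\langle A,B',C'\rangle$ is *over $A$* if it fixes $Z_A$ pointwise. A flow equivalence is *over $A$* if it fixes every orbit in $Z_A$. The following moves are instances of those of Williams [LM, §7.2] and Franks [Fr].

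**Lemma 3.1.** *Let all matrices be nonnegative and integral.*

(a) *$\langle A,W+AY,C\rangle$ and $\langle A,W+YC,C\rangle$ are conjugate over $A$.*

(b) *$\langle A,B,RS\rangle$ and $\langle A,BR,SR\rangle$ are conjugate over $A$. In particular, so are $\langle A,B,C\rangle$ and $\langle A,BC,C\rangle$.*

(c) *In any graph, let $e$ be an edge that is not a loop. Replacing $e$ by one edge $i(e)\to t(c)$ for each edge $c$ starting at $t(e)$ gives a flow equivalent edge shift.*

*Proof.* Name the edges of a matrix product by composable pairs. For (a), replace the block $(ay)\,c$ by $a\,(yc)$. For (b), regroup $b\,(r_1s_1)(r_2s_2)\cdots$ as $(br_1)(s_1r_2)\cdots$, and regroup the points of $Z_{RS}$ in the same way. These are invertible sliding block codes. For (c), contract each block $ec$ to one symbol. This identifies the new shift with the first-return map to $\{z:z_{-1}\ne e\}$. ∎

**Corollary 3.2.** *If $C$ and $C'$ are irreducible with conjugate edge shifts, then $\langle A,B,C\rangle$ is conjugate over $A$ to $\langle A,BR,C'\rangle$, where $R\ge0$ has no zero row and $CR=RC'$.*

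*Proof.* By Williams' theorem, a chain of moves $R_jS_j\to S_jR_j$ joins $C$ to $C'$. Apply (b) along the chain, and let $R$ be the product of the $R_j$. It is a left factor of a power of $C$, so it has no zero row. ∎

**Lemma 3.3.** *Let $\Omega$ be finite, and let $(a_h,b_h)$ be finitely many pairs in $\mathbb Z_{\ge0}^\Omega$. There is a constant $\kappa$ with the following property. If $P,P'\in\mathbb Z^\Omega$ have all coordinates at least $\kappa$ and $P'-P\in\sum_h\mathbb Z(a_h-b_h)$, then $P$ and $P'$ are joined by moves $W+a_h\leftrightarrow W+b_h$ with $W\ge0$.*

*Proof.* Put $G=\sum_h(a_h+b_h)$, and let $\kappa$ be twice its largest coordinate. Write $P'-P=\sum c_h(a_h-b_h)$, choose $m>\max|c_h|$, and set
$$P_j=P+\sum_h\lfloor jc_h/m\rfloor(a_h-b_h),\qquad 0\le j\le m.$$
Coordinatewise, $P_j$ is within $G$ of a convex combination of $P$ and $P'$. So $P_j\ge G$. Passing from $P_j$ to $P_{j+1}$ uses each pair at most once, and the inequality $P_j\ge G$ allows these moves to be made in succession. ∎

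For the rest of this section, let $C$ be irreducible with period $p$ and $\lambda_C>1$. Fix a *phase function* $\varphi:V_C\to\mathbb Z/p$ that increases by one along every edge. By Perron–Frobenius theory there is $c>0$ such that
$$C^m(u,u')\ge c\lambda_C^m\quad\text{for all large }m\equiv\varphi(u')-\varphi(u)\pmod p.\tag{3.1}$$

For a nonnegative integer matrix $P$, define
$$\Sigma(P)=\{(v,\varphi(u)-m):\ \langle A,P,C\rangle\text{ has a path of length }m\text{ from }v\in V_A\text{ to }u\in V_C\}.$$
Fix a set $\Sigma\subseteq V_A\times\mathbb Z/p$ of this form. It is *backward closed*: if $v\to w$ is an edge and $(w,j+1)\in\Sigma$, then $(v,j)\in\Sigma$. For $j\in\mathbb Z/p$ put
$$\Omega_j=\{(v,u):(v,\varphi(u)-j)\in\Sigma\}.$$
If $Y$ is supported in $\Omega_j$, then $AY$ and $YC$ are supported in $\Omega_{j+1}$. Also, $\Sigma(P)\subseteq\Sigma$ if and only if $P$ is supported in $\Omega_1$. Define two groups of integer matrices:
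$$\mathcal R_\Sigma=\{YC-AY:\ Y\text{ integral and supported in }\Omega_0\},$$
$$\mathcal R^{\mathrm f}=\{(I-A)U+U'(I-C):\ U,U'\text{ integral}\}.$$
The group $\mathcal R_\Sigma$ is closed under right multiplication by $C^p$.

**Proposition 3.4.** *Let $P,P'$ be nonnegative integer matrices.*

(a) *If $\Sigma(P)=\Sigma(P')=\Sigma$ and $P-P'\in\mathcal R_\Sigma$, then $\langle A,P,C\rangle$ and $\langle A,P',C\rangle$ are conjugate over $A$.*

(b) *If $C$ is primitive, every vertex of $A$ leads to $C$ in both graphs, and $P-P'\in\mathcal R^{\mathrm f}$, then they are flow equivalent over $A$.*

*Proof.* On nonnegative matrices supported in $\Omega_1$, let $\sim$ be generated by the moves $W+AY\leftrightarrow W+YC$, where $W,Y\ge0$ and $Y$ is supported in $\Omega_0$. This relation is compatible with addition. It preserves the class modulo $\mathcal R_\Sigma$ and, by Lemma 3.1(a), the conjugacy class over $A$.

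We claim that for every integer $\kappa$ and all sufficiently large multiples $N$ of $p$, the matrix $PC^N$ is equivalent to one whose entries on $\Omega_1$ are all at least $\kappa$.

The matrix $\widetilde P=\sum_{j=0}^nA^jPC^{n-j}$ counts paths of length $n+1$ from $V_A$ to $V_C$. Since $\Sigma(P)=\Sigma$, (3.1) lets us fix a multiple $n$ of $p$ for which $\widetilde P$ is positive on all of $\Omega_1$. Consecutive summands are equivalent, using $Y=A^jPC^{n-j-1}$. Hence $\widetilde P\sim(n+1)PC^n$. For all large multiples $m$ of $p$ we have $C^m\ge\kappa(n+1)I$ entrywise. So for some $W\ge0$,
$$PC^{n+m}=\kappa(n+1)PC^n+W\sim\kappa\widetilde P+W.$$
This proves the claim.

For (a), apply the claim to $P$ and $P'$ with the same $N$. The resulting matrices still differ by an element of $\mathcal R_\Sigma$. Apply Lemma 3.3 to the pairs $(AE,EC)$, where $E$ runs over the matrix units supported in $\Omega_0$. This gives $PC^N\sim P'C^N$, and Lemma 3.1(b) completes the proof.

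For (b), we have $p=1$ and there are no support restrictions. The group $\mathcal R^{\mathrm f}$ is generated by the matrices $EC-AE$ and $E-EC$, and $PC^N\equiv P$ modulo $\mathcal R^{\mathrm f}$. Repeat the argument with the additional pairs $(E,EC)$. The corresponding moves are flow equivalences over $A$ by Lemma 3.1(c). ∎

## 4. A construction of sofic shifts

Let $A$ be a graph in which every vertex receives an edge, and let $C$ be a disjoint union of irreducible graphs. Let $H$ be a subgraph of $C$ with a graph homomorphism $\theta:H\to A$. Put $S_v=\theta^{-1}(v)$ for $v\in V_A$. An *exit* is an edge of $C$ that starts in $V_H$ and does not belong to $H$. Assume:

* **(S1)** $|S_v|\ge2$ for every $v\in V_A$.
* **(S2)** For each edge $e$ of $A$, every vertex of $S_{t(e)}$ receives exactly one edge of $\theta^{-1}(e)$, and every vertex of $S_{i(e)}$ emits at most one.
* **(S3)** Each $s\in V_H$ emits a distinguished exit $g_s$.

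Fix $n\ge0$ and a family, possibly empty, of disjoint ordered pairs $(f,f')$ of undistinguished exits with
$$i(f)\ne i(f'),\qquad\theta(i(f))=\theta(i(f')),\qquad t(f)=t(f').$$
We say that such a pair lies *over* $\theta(i(f))$. For each pair fix a set $\mathcal P_{f'}$ of paths of length $n$ in $C$ starting at $t(f')$. If $n=0$, this set consists of the empty path. Let $Q(v,u)$ count the paths ending at $u$ in these sets, summed over the pairs over $v$.

Let $T$ be the $V_A\times V_C$ matrix whose row $v$ is the indicator of $S_v$. Extend the matrix $H$ by zeros to $V_C\times V_C$. By (S2), $TH=AT$, so
$$B_0:=T(C-H)=TC-AT\ge0.$$
The graph $K=\langle A,B_0,C\rangle$ has one edge $\hat e$ from $\theta(i(e))$ to $t(e)$ for each exit $e$. Define a labelling $L$ of $K$ by
$$L(e)=\theta(e)\ \text{ for }e\text{ in }H,\qquad L(\hat e)=e,\qquad L(e)=e\ \text{ for all other edges}.$$
It is right-resolving. Letters that are edges of $C$ outside $H$ are called *reset letters*.

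Define a sliding block code $\pi$ on $Z_K$ by
$$\pi(z)_j=\begin{cases}f&\text{if }L(z_j)=f'\text{ for a pair }(f,f')\text{ and }z_{j+1}\cdots z_{j+n}\in\mathcal P_{f'},\\ L(z_j)&\text{otherwise.}\end{cases}$$
Put $X=\pi(Z_C)$. This sofic shift has dense periodic points, and it is irreducible if $C$ is.

**Proposition 4.1.**

1. *The Krieger cover of $X$ is conjugate to the edge shift of $\langle A,B_0C^n-Q,C\rangle$.*
2. *If $n=0$, then $\mathbb K(X)$ is the labelled graph obtained from $K$ by deleting $\hat{f'}$ and relabelling $f'$ as $f$, for each pair. If also $C$ is irreducible, each $v\in V_A$ lies in layer $|S_v|$.*
3. *If $C$ is irreducible and there are no pairs, then $X$ is AFT.*

*Proof.* Let $Z'\subseteq Z_K$ be obtained by forbidding the words $\hat{f'}\gamma$ with $\gamma\in\mathcal P_{f'}$. It is conjugate to the edge shift in (1). Indeed, keep $z_j$ if it is an edge of $A$, replace it by the symbol $(z_j\cdots z_{j+n})$ if it has the form $\hat e$, and replace it by $z_{j+n}$ if it is an edge of $C$. We show that $Z'$ is conjugate to the Krieger cover.

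*Step 1: three properties of $\pi$.*

(i) If $z,z'\in Z'$ satisfy $i(z_j)=i(z'_j)$ and $\pi(z)_j=\pi(z')_j$, then $z_j=z'_j$. Otherwise their $L$-labels would form a pair $(f,f')$, with $f'$ changed to $f$ by $\pi$. A vertex emitting both labels lies in $A$. The changed edge would then be $\hat{f'}$ followed by a path in $\mathcal P_{f'}$, which is forbidden.

(ii) If $\pi(z)_j$ is a reset letter $e$, then $t(z_j)=t(e)$. This holds because paired exits have the same terminal vertex.

(iii) We have $\pi(Z_K)\subseteq X$. If $z_j=\hat e$, replace it by $e$, and use (S2) to lift $z_{<j}$ to a path in $H$ ending at $i(e)$. This gives a point of $Z_C$ with the same image. Points of $Z_A$ lift to $Z_H$ by (S2) and compactness.

*Step 2: a section $\beta:X\to Z'$ of $\pi$.* If $x$ has reset letters arbitrarily far to the left, then by (i) and (ii) it has a unique preimage in $Z'$. Call it $\beta(x)$.

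Otherwise, let $\beta(x)$ be the preimage in $Z'$ whose sufficiently negative coordinates are edges of $A$. It is unique by (i). To see that it exists, write $x=\pi(y)$ with $y\in Z_C$. If $x$ has no reset letter, then $x\in Z_A$ is its own preimage. If its first reset letter is $x_j=e$, then $e$ is an exit, and $x_{<j}\,\hat e\,y_{>j}$ is a preimage in $Z'$.

By (i) and (ii),
$$x_{<j}=x'_{<j}\quad\Longrightarrow\quad\beta(x)_{<j}=\beta(x')_{<j}.\tag{4.1}$$
The image of $\beta$ contains $Z'\setminus Z_C$. It also contains every point of $Z_C$ that uses edges outside $H$ arbitrarily far to the left. By (S3), every component of $C$ has an edge outside $H$. Hence $\beta(X)$ is dense in $Z'$.

*Step 3: a factor map onto the Krieger cover.* For $z\in Z'$ define
$$\Phi_j(z)=\{\pi(z')_{\ge j}:\ z'\in Z',\ z'_{<j}=z_{<j},\ \pi(z')_{<j}=\pi(z)_{<j}\}.$$
The forbidden words have length $n+1$, and $\pi(z)_l$ depends only on $z_{[l,l+n]}$. Therefore $\Phi_j(z)$ depends only on $z_{[j-n-1,j+n]}$. So
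$$\Theta(z)_j=(\Phi_j(z),\pi(z)_j)$$
defines a sliding block code on $Z'$. By (iii) and (4.1), $\Phi_j(\beta(x))=F(x_{<j})$.

Name each edge of $\mathbb K(X)$ by its initial vertex and label. Then $\Theta\beta$ is Krieger's section $x\mapsto(F(x_{<j}),x_j)_j$. Its image is dense in $Z_{\mathbb K(X)}$, because the path labelled $w$ from $F(x^-)$ occurs in the image of any point extending $x^-w$. By compactness and Step 2, $\Theta(Z')=Z_{\mathbb K(X)}$.

*Step 4: injectivity.* For a vertex $q$ of $K$, let $F_q$ be the set of $\pi$-images of right-infinite paths from $q$ that contain no forbidden word. For a set $F$ of rays put
$$G(F)=\{s\in V_H:\text{ some ray in }F\text{ begins with }g_s\}.$$
Then $G(F_v)=S_v$ for $v\in V_A$, and $G(F_s)=\{s\}$ for $s\in V_H$. For all other vertices, $G(F_q)$ is empty. By (S1), the sets $F_q$ with $q\in V_A\cup V_H$ are distinct.

Suppose $\Theta(z)=\Theta(z')$, and put $x=\pi(z)=\pi(z')$. If $x$ has reset letters arbitrarily far to the left, then $z=z'$ by Step 2. Otherwise, for all sufficiently negative $j$, both $z_{<j}$ and $z'_{<j}$ consist of edges of $A$ or $H$. Such edges are never relabelled and begin no forbidden word. Hence
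$$F_{i(z_j)}=\Phi_j(z)=\Phi_j(z')=F_{i(z'_j)}.$$
Thus $i(z_j)=i(z'_j)$ for all these $j$, and (i) gives $z=z'$. This proves (1).

*Step 5: the case $n=0$.* Now $Z'$ is the edge shift of the essential labelled graph described in (2), and $\Phi_j(z)=F_{i(z_j)}$ for every $z$ and $j$. A vertex outside $V_A\cup V_H$ emits letters that no other vertex emits. So $q\mapsto F_q$ is injective, and $\Theta$ is induced by an isomorphism of labelled graphs.

Suppose also that $C$ is irreducible, so that it is the Fischer cover. Take a left-infinite path in $A$ ending at $v$. Its lifts to $C$ end precisely at the vertices of $S_v$, so $F_v=\bigcup_{s\in S_v}F_s$. No shorter union exists, since $G(F_v)=S_v$ and $|G(F_u)|\le1$ for $u\in V_C$. This proves (2).

If there are no pairs, we may take $n=0$. The Fischer cover is then $(C,L)$, which is left-resolving by (S2). This proves (3). ∎

## 5. Proofs of Theorems A and B

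We use two classical results.

* **Krieger's embedding theorem** ([Kr1]; [LM, Theorem 10.1.1]). Let $Z,Z'$ be irreducible shifts of finite type with $h(Z)<h(Z')$. If, for each $m$, $Z$ has at most as many points of least period $m$ as $Z'$, then $Z$ embeds in $Z'$.
* **Nasu's masking lemma** ([Na]; [LM, §10.2]). If $Z_G$ embeds in $Z_C$, with $G$ and $C$ essential, then $G$ is a subgraph of a graph whose edge shift is conjugate to $Z_C$.

### Making room in the sink

Let $C$ be irreducible of period $p$, and suppose $1\le\lambda_A<\lambda_C$. Form a graph $\Gamma$ from:

* two copies of $A$, with vertices $(v,1)$ and $(v,2)$;
* a path $o_1\to\dots\to o_l$, and a loop at $o_1$;
* two edges from each $(v,\varepsilon)$ to $o_1$, and one edge from $o_l$ to each $(v,\varepsilon)$.

Let $\Gamma_k$ have vertex set $V_\Gamma\times\mathbb Z/k$, with an edge $(i(e),j)\to(t(e),j+1)$ for each edge $e$ of $\Gamma$ and each $j$. Since $\Gamma$ is primitive, $\Gamma_k$ is irreducible.

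**Lemma 5.1.** *For some $l$ and some multiple $k$ of $p$, there is an irreducible graph $C'\supseteq\Gamma_k$ with $Z_{C'}$ conjugate to $Z_C$. It has a phase function satisfying $\varphi(q,j)=j\bmod p$ on $\Gamma_k$.*

*Proof.* Fix $\mu$ with $\lambda_A<\mu<\lambda_C$. Define a positive column vector $r$ on $V_\Gamma$ as follows. On each copy of $A$ let $r=2(\mu I-A)^{-1}\mathbf 1$, and let $b$ be the sum of these entries over both copies. Put $r(o_1)=1$ and $r(o_j)=\mu^{j-l-1}b$ for $2\le j\le l$.

Then $\Gamma r=\mu r$ at every vertex except possibly $o_1$. There $(\Gamma r)(o_1)=1+\mu^{1-l}b$, which is at most $\mu$ for large $l$. Fix such an $l$. Then $\lambda_\Gamma\le\mu$.

The shift $Z_{\Gamma_k}$ has no points of period $m$ unless $k\mid m$. In that case it has at most
$$k\operatorname{tr}\Gamma^m\le m|V_\Gamma|\mu^m$$
such points. Along multiples of $p$, the number of points of least period $m$ in $Z_C$ is asymptotic to $p\lambda_C^m$. So the embedding theorem applies when $k$ is a large multiple of $p$.

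Apply the masking lemma and pass to the essential part to obtain $C'$. The function $\varphi(q,j)-j$ is constant along the edges of the irreducible graph $\Gamma_k$. Normalize this constant to zero. ∎

### Proof of Theorem A

Necessity is Proposition 2.1. For sufficiency, first suppose that $M=\langle A,B,C\rangle$ has the unique sink $C$. If $A$ is empty, take $X=Z_C$. Otherwise every vertex of $A$ receives an edge of $A$, and $1\le\lambda_A<\lambda_C$.

By Lemma 5.1 and Corollary 3.2, we may assume that $C$ contains $\Gamma_k$ with the stated phases. Every vertex of $A$ still leads to $C$. Put $\Sigma=\Sigma(B)$.

Let $H$ be the subgraph of $\Gamma_k$ induced by the vertices
$$(v,\varepsilon,j),\qquad\varepsilon\in\{1,2\},\quad(v,j\bmod p)\in\Sigma,$$
and let $\theta$ be its projection to $A$. Condition (S1) holds because every vertex leads to $C$. Condition (S2) holds because $\Sigma$ is backward closed. Call the two edges of $\Gamma_k$ from $s=(v,\varepsilon,j)$ to $(o_1,j+1)$ by the names $f_s$ and $g_s$. This gives (S3). The matrix $T$ is supported in $\Omega_0$, so
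$$B_0=TC-AT\in\mathcal R_\Sigma.\tag{5.1}$$

Let $J$ be the indicator matrix of $\Omega_1$. For a positive multiple $m$ of $p$,
$$JC^m-A^mJ=YC-AY,\qquad\text{where }Y=\sum_{j<m}A^jJC^{m-1-j}.$$
This $Y$ is supported in $\Omega_0$, so $JC^m-A^mJ\in\mathcal R_\Sigma$. By (3.1) and $\lambda_A<\lambda_C$, its entries on $\Omega_1$ tend to infinity. Fix $m$ so that
$$Q:=JC^m-A^mJ-B\ge0.$$
Then $Q$ is supported in $\Omega_1$, and $Q+B\in\mathcal R_\Sigma$.

Choose a multiple $n$ of $p$ such that $C^n(u',u)\ge\max Q$ whenever $\varphi(u')=\varphi(u)$. For each $(v,j)\in\Sigma$, with $0\le j<p$, take the pair
$$(f,f')=(f_{(v,1,j)},\,f_{(v,2,j)}).$$
Both edges end at $(o_1,j+1)$. Let $\mathcal P_{f'}$ contain exactly $Q(v,u)$ paths of length $n$ from this vertex to $u$, for each $u$ of phase $j+1$. The matrix associated with these data in Section 4 is $Q$.

By Proposition 4.1, the Krieger cover of the resulting irreducible sofic shift is conjugate to $\langle A,P,C\rangle$, where $P=B_0C^n-Q$. The matrix $P$ is supported in $\Omega_1$, so $\Sigma(P)\subseteq\Sigma$. No path beginning with an edge $\hat g_s$ was removed, so $\Sigma(P)=\Sigma$. Finally,
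$$P-B=B_0C^n-(Q+B)\in\mathcal R_\Sigma.$$
By Proposition 3.4(a), the cover is conjugate to $Z_M$.

Now suppose that $M$ has sinks $C_1,\dots,C_r$. Let $C$ be their union, and let $A$ be the graph induced on the other vertices. Let $A_d$ be induced on the vertices of $A$ that lead to $C_d$, and let $B_d$ be the corresponding block of $B$. The set $V_{A_d}$ is closed under predecessors, and (E) gives $\lambda_{A_d}<\lambda_{C_d}$.

The shift $Z_M$ is the union of the closed subshifts $Z_{\langle A_d,B_d,C_d\rangle}$. Two of these meet exactly in $Z_{A_d}\cap Z_{A_{d'}}$. Consequently, conjugacies over $A_d$ of the individual pieces paste to a conjugacy of the whole.

Carry out the construction above for each nonempty $A_d$, using a common $n$. The union of the graphs $H_d$ satisfies (S1)–(S3) over $A$. Apply Proposition 4.1 to this union, and then Proposition 3.4(a) to each piece. This realizes $Z_M$ as the Krieger cover of a sofic shift with dense periodic points. ∎

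### Proof of Theorem B

By Proposition 2.2 and Lemma 2.3, only (3)⇒(1) remains. We may assume that $A$ is nonempty. Replacing $B$ by $BC^n$, using Lemma 3.1(b), we have $B=YC-AY$ with $Y\ge0$.

Change $C$ as in the preceding proof. The equation persists, with $B$ and $Y$ replaced by $BR$ and $YR$. Define $\Sigma$, $H$ and $B_0$ as before.

We claim that $Y$ is supported in $\Omega_0$. For a positive multiple $m$ of $p$,
$$YC^m=A^mY+\sum_{j<m}A^jBC^{m-1-j}.$$
The sum counts paths of length $m$, so it vanishes outside $\Omega_0$. For $(v,u)\notin\Omega_0$ we obtain
$$Y(v,u)\,C^m(u,u)\le(A^mY)(v,u)=o(\lambda_C^m).$$
By (3.1), $Y(v,u)=0$. Thus $B\in\mathcal R_\Sigma$.

Apply Proposition 4.1 with no pairs. It gives an AFT shift with Krieger cover $\langle A,B_0,C\rangle$. As before $\Sigma(B_0)=\Sigma$, and $B_0-B\in\mathcal R_\Sigma$ by (5.1). Proposition 3.4(a) completes the proof. ∎

## 6. Proof of Theorem C

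We use the following facts.

* Flow equivalence of edge shifts is generated by conjugacy and subdivision of edges [PS]. It preserves $\mathrm{BF}$ [BF].
* Two irreducible graphs that are not cycles are flow equivalent if they have isomorphic groups $\mathrm{BF}$ and the same value of $\det(I-\cdot)$ [Fr].
* Roth's theorem over $\mathbb Z$ [Gu] says that $\left(\begin{smallmatrix}P&R\\0&P'\end{smallmatrix}\right)$ is equivalent to $P\oplus P'$, under invertible integer row and column operations, exactly when $R=PU+U'P'$ for some integer matrices $U,U'$.

By the Smith normal form, the last fact gives
$$\mathrm{BF}(\langle A,B,C\rangle)\cong\mathrm{BF}(A)\oplus\mathrm{BF}(C)\iff B\in\mathcal R^{\mathrm f}.\tag{6.1}$$

**Necessity.** By Proposition 2.1, a reducible Krieger cover of an irreducible sofic shift has one sink, and that sink is not a cycle. These properties are flow invariants.

For an AFT shift, Proposition 2.2 gives
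$$B\equiv BC^n=YC-AY\equiv0\pmod{\mathcal R^{\mathrm f}}.$$
So its Krieger cover satisfies the left side of (6.1). That condition is a flow invariant. Indeed, a flow equivalence preserves the sink $Z_C$, and it preserves $Z_A$, the set of points not forward asymptotic to $Z_C$.

**Sufficiency.** Let $M=\langle A,B,C\rangle$ satisfy the condition in (1).

*Step 1: changing the sink.* Up to flow equivalence over $A$, we may replace $C$ by any flow equivalent irreducible graph, keeping every vertex of $A$ connected to it. To see this, join the two graphs by conjugacies, subdivisions and inverse subdivisions. Passing to essential parts, we may take all intermediate graphs irreducible. Conjugacies extend to $M$ by Corollary 3.2, and subdivisions extend directly. Before undoing a subdivision, use Lemma 3.1(c) to advance any edge from $A$ that ends at the subdivision vertex.

In this way we can give $C$ arbitrarily many vertices and make all its entries arbitrarily large. Start with $(I-C)\oplus I_r$, where $r\ge2$, and negate the last two rows. Add the last column to every other column, so that the last row becomes $(-1,\dots,-1)$. Add a large multiple of that row to every other row, and then add the first row to the last. The resulting matrix $N$ has large negative entries, and it has the same determinant and cokernel as $I-C$. By Franks' theorem we may replace $C$ by $I-N$.

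*Step 2: the subgraph $H$.* Let $\ell$ be as in (3). For $v\in V_A$, let $\ell(v)$ be the minimum of $\ell(D)$ over the components $D$ that lead to $v$. This agrees with $\ell$ on components and does not increase along edges.

Let $H$ have vertices $(v,j)$ for $1\le j\le\ell(v)$. For each edge $e$ of $A$ and each $j\le\ell(t(e))$, give it an edge $(i(e),j)\to(t(e),j)$. The projection $\theta:H\to A$ satisfies (S1) and (S2). By Step 1 we may assume that $H\subseteq C$, that all entries of $C$ are at least $2$, and that there is a vertex $w\in V_C\setminus V_H$.

*Step 3: the pairs.* To prove (2), take $Q=0$. To prove (1), take $Q=mJ(C-I)-B$, where $J$ is the all-ones $V_A\times V_C$ matrix and $m$ is large enough that all entries of $Q$ are positive. In both cases $Q+B\in\mathcal R^{\mathrm f}$, by (6.1) in the first.

Apply Lemma 3.1(c) to an edge from $s\in V_H$ to $w$. This adds the positive row $w$ of $C-I$ to row $s$. It leaves $A$, $B$, $H$ and the row lattice of $I-C$ unchanged, so it also leaves $\mathcal R^{\mathrm f}$ unchanged. Repeating this move, we arrange that
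$$C(s,u)\ge H(s,u)+Q(\theta(s),u)+2\qquad(s\in V_H,\ u\in V_C).\tag{6.2}$$
Choose distinguished exits $g_s$. For each $v$ and $u$, choose $Q(v,u)$ disjoint pairs of other exits, running from $(v,1)$ and $(v,2)$ to $u$.

Proposition 4.1 with $n=0$ gives an irreducible sofic shift $X$ with
$$\mathbb K(X)=\langle A,\ TC-AT-Q,\ C\rangle.\tag{6.3}$$
Each $v\in V_A$ lies in layer $\ell(v)$, and $X$ is AFT if $Q=0$. The off-diagonal block is congruent to $B$ modulo $\mathcal R^{\mathrm f}$. Proposition 3.4(b) gives a flow equivalence over $A$ with $M$. This proves all three assertions. ∎

## 7. Proof of Theorem D

For an essential graph $M$, let $\mathcal O(M)$ be the graph C\*-algebra of the reversed graph. We use the convention that a vertex projection is the sum of the range projections of the edges leaving that vertex. By Carlsen's theorem ([Ca]; see [Jo, §6]), $\mathcal O(\mathbb K(X))$ is the algebra of the one-sided shift of the time reversal of $X$. Time reversal preserves the class of infinite irreducible sofic shifts, so it suffices to determine the algebras $\mathcal O(\mathbb K(X))$.

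We use these standard facts.

* $K_0(\mathcal O(M))$ is the cokernel of $I-M$ on column vectors. The vertex projection $p_q$ corresponds to the basis vector $\mathbf e_q$ [Ra].
* Flow equivalent essential graphs have stably isomorphic algebras [BP].
* Full, properly infinite projections with the same $K_0$-class are Murray–von Neumann equivalent [Cu].

Suppose that $M$ has a unique sink $C$ and that $C$ is not a cycle. For $u\in V_C$, the projection $p_u$ is full, since every vertex leads to $u$ in $M$. It is properly infinite, since $u$ lies on two distinct closed paths of equal length. Hence $1\oplus1\precsim p_u\le1$, and the unit of $\mathcal O(M)$ is properly infinite.

**Lemma 7.1.** *$\mathcal O(M)$ has exactly one maximal ideal if and only if $M$ has exactly one sink and that sink is not a cycle.*

*Proof.* The direct sum of the algebras of the sinks is a quotient of $\mathcal O(M)$. A cycle gives a matrix algebra over $C(\mathbb T)$. This proves necessity.

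Conversely, let $M=\langle A,B,C\rangle$, where the unique sink $C$ is not a cycle. Let $\mathcal J$ be the ideal generated by the $p_v$ with $v\in V_A$. The quotient $\mathcal O(C)$ is simple. So if an ideal $\mathcal I$ is not contained in $\mathcal J$, we can write $1=a+b$ with $a\in\mathcal I$ and $b\in\mathcal J$.

Choose $b'$ with $\|b-b'\|<1$ that is a finite linear combination of elements $s_\mu s_\nu^*$, where $\mu,\nu$ are paths of the reversed graph ending in $V_A$. For a sufficiently long path $\gamma$ in the reverse of $C$, we have $s_\gamma^*b'=0$. Therefore
$$\|s_\gamma^*s_\gamma-s_\gamma^*as_\gamma\|<1.$$
So $\mathcal I$ contains the full projection $s_\gamma^*s_\gamma$. Thus $\mathcal J$ contains every proper ideal. ∎

The Fischer cover of an infinite irreducible sofic shift is not a cycle, so the lemma gives necessity in Theorem D.

For sufficiency, let $M$ satisfy the conditions of the lemma. If $M$ is irreducible, take $X=Z_M$. Otherwise construct $X$ as in (6.3), with $\ell\equiv2$ and all entries of $Q$ positive. Put $M'=\mathbb K(X)$ and $\mathcal O=\mathcal O(M')$. By flow equivalence,
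$$\mathcal O(M)\cong P(\mathcal O\otimes\mathcal K)P$$
for some full, properly infinite projection $P$, where $\mathcal K$ denotes the compact operators. It remains to adjust the class of the unit.

For a letter $a$ of $X$, let $\chi_a\in K_0(\mathcal O)$ be the sum of the $\mathbf e_q$ over the vertices $q$ of $M'$ that emit an edge labelled $a$.

**Lemma 7.2.** *Every element of $K_0(\mathcal O)$ is a nonnegative integer combination of the $\chi_a$.*

*Proof.* By Proposition 4.1(2), the $\chi_a$ include:

* $\tau_u=\mathbf e_u$ for $u\in V_C\setminus V_H$, using any edge leaving $u$;
* $\tau_s=\mathbf e_s+\mathbf e_{\theta(s)}$ for $s\in V_H$, using $g_s$;
* $\eta_v=\tau_{(v,1)}+\tau_{(v,2)}-\mathbf e_v$ for $v\in V_A$, using the first letter of a pair over $v$.

These elements generate $K_0(\mathcal O)$ as a group. The $\tau_u$, $u\in V_C$, are the columns of $U=\binom TI$, and (6.3) gives
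$$M'U=UC-\binom Q0.$$
Apply this identity to $\mathbf 1$. With $c=(C-I)\mathbf 1$ and $d=Q\mathbf 1$, we obtain $\sum_uc_u\tau_u=\sum_vd_v\mathbf e_v$ in $K_0(\mathcal O)$. Equivalently,
$$\sum_{u\in V_C\setminus V_H}c_u\tau_u+\sum_{s\in V_H}(c_s-d_{\theta(s)})\tau_s+\sum_{v\in V_A}d_v\eta_v=0.$$
All coefficients are positive, by (6.2) and the choices of $C$ and $Q$. So the negative of each generator is a nonnegative combination of the generators. ∎

Now expand a letter $a$ of $X$ to $a\bullet$, where $\bullet$ is a new symbol. The futures of rays not ending in $a$ are the expansions of the old futures. Each old vertex $F$ that receives an $a$-edge gives one further future $F^\bullet$, namely $\bullet$ followed by the expansion of $F$. The new Krieger cover is therefore obtained by redirecting the $a$-edges ending at $F$ to $F^\bullet$, and adding an edge $F^\bullet\to F$ labelled $\bullet$ (compare [BEP, §3]).

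On the reversed graph this is an out-delay. Hence the old algebra is the full corner of the new one cut down by the old vertex projections [BP, §4]. Under the induced identification of $K_0$-groups, $[p_{F^\bullet}]$ is the sum of the $\mathbf e_q$ over the vertices $q$ with an $a$-edge to $F$. So the class of the unit increases by $\chi_a$. The new vertices emit only $\bullet$, so the classes $\chi_b$ of all old letters are unchanged. The operation can therefore be repeated.

By Lemma 7.2, finitely many expansions give an infinite irreducible sofic shift $X'$ such that $\mathcal O$ is a full corner of $\mathcal O(\mathbb K(X'))$ and the unit of the latter has class $[P]$. Thus
$$\mathcal O(\mathbb K(X'))\cong P'(\mathcal O\otimes\mathcal K)P'$$
for a full projection $P'$ with $[P']=[P]$. Both projections are properly infinite, so they are equivalent. Hence $\mathcal O(\mathbb K(X'))\cong\mathcal O(M)$. ∎
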